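\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\inv}{inv}

\title{A Short Proof of Hicks's Theorem on Parking Function Bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The commutation law of the Hall--Littlewood operators in the compositional shuffle theorem predicts bijections between parking functions whose compositions differ in two adjacent parts. When one of these parts has size one, Hicks constructed such a bijection, keeping every car in its diagonal, by iterating a procedure with seven cases. We give a short construction without this iteration. In suitable coordinates, the difficult part of the bijection is a translation between boxes of integer points. As an application, we show that this special case implies the existence theorem of Garsia, Hicks, and Xin for parts of any size.
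\end{abstract}

\section{Introduction}

Stating the result takes only a little notation. A \textbf{parking function} is an array
$$PF=\begin{bmatrix}r_1&r_2&\cdots&r_n\\ g_1&g_2&\cdots&g_n\end{bmatrix}$$
whose \textbf{cars} $r_i$ form a permutation of $1,\dots,n$ and whose \textbf{diagonals} $g_i$ are nonnegative integers, subject to two rules:
\begin{itemize}
\item $g_1=0$;
\item for $i<n$, either $g_{i+1}\le g_i$, or $g_{i+1}=g_i+1$ and $r_{i+1}>r_i$.
\end{itemize}
Its columns $(r_i,g_i)$ are called \textbf{dominoes}. With $\chi$ denoting the truth function, put $\area(PF)=\sum g_i$ and
$$\dinv(PF)=\sum_{i<j}\Big(\chi(g_i=g_j,\ r_i<r_j)+\chi(g_i=g_j+1,\ r_i>r_j)\Big).$$
List the cars by decreasing diagonal. Breaking ties from right to left gives the \textbf{word} of $PF$, and breaking them in increasing order gives the \textbf{diagonal word}. The set $\ides(PF)$ consists of those $r$ that come after $r+1$ in the word. Cutting $PF$ before each domino in diagonal $0$ divides it into \textbf{parts}, whose sizes form its \textbf{composition}.

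Fix two possibly empty compositions $c'$ and $c''$, and write $\A_{a,b}$ for the set of parking functions with composition $[c',a,b,c'']$. Hicks proposed the following, stating it for two parts and for the inverse map.

\begin{conjecture}[Hicks \cite{Hicks}]\label{conj}
For $1\le b<a$ there is a bijection
$$f:\A_{a,b}\cup\A_{b+1,a-1}\longrightarrow\A_{b,a}\cup\A_{a-1,b+1}$$
such that:
\begin{itemize}
\item[(i)] $f$ lowers dinv by exactly one;
\item[(ii)] $f$ preserves ides, area, and the diagonal word;
\item[(iii)] $f(\A_{b+1,a-1})\subseteq\A_{b,a}$ and $f^{-1}(\A_{a-1,b+1})\subseteq\A_{a,b}$.
\end{itemize}
\end{conjecture}

The main theorem of \cite{Hicks} is an explicit bijection for $b=1$. We give a new proof of that theorem, again explicit and with all three properties (Theorem \ref{thm:main}).

Like Hicks, we assemble $f$ from two easy maps and a third map. Her third map repeats a seven-case procedure, and so requires an invariant, a termination argument, and a separate inverse procedure. Ours is given by three formulas. What makes this possible is to build parking functions from the highest diagonal downward. The cars that have to move are then inserted last, and the sets to be matched split into boxes that are translates of one another.

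Section 2 fixes notation and reviews earlier work. Sections 3--5 construct the bijection, and Section 6 gives the theorem and an application to general $b$. The proofs use no outside results.

\section{Background}

\subsection{Parking Functions as Strings}

Merging a car and its diagonal into one number is a standard device; compare the affine permutations of \cite{GMV}. Fix an integer $N\ge n$ and replace the domino $(r,g)$ by the \textbf{letter}
$$x=g+1-r/N\in[g,g+1).$$
No two letters of a parking function differ by an integer. The letters less than $1$, which come from diagonal $0$, are the \textbf{roots}.

\begin{definition}
A string of distinct letters is \textbf{legal} if $y<x+1$ whenever $y$ immediately follows $x$. A letter $y$ \textbf{attacks} $x$ if $x<y<x+1$. The \textbf{dinv} of a string is the number of pairs of its letters in which the left one attacks the right one.
\end{definition}

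Let $x$ and $x'$ come from $(r,g)$ and $(r',g')$. Then $x'<x+1$ says that $g'\le g$, or that $g'=g+1$ and $r'>r$. Likewise, $x$ attacks $x'$ exactly when $g=g'$ and $r<r'$, or $g=g'+1$ and $r>r'$. So the parking functions with a given set of dominoes are the legal arrangements of their letters that begin with a root, and the two meanings of dinv agree.

\begin{example}\label{ex:first}
With $N=10$, the parking function
$$\begin{bmatrix}5&7&3&4&2&6&1\\0&1&1&2&1&2&0\end{bmatrix}
\quad\text{becomes}\quad 0.5,\ 1.3,\ 1.7,\ 2.6,\ 1.8,\ 2.4,\ 0.9.$$
It has composition $[6,1]$, dinv $5$, and ides $\{1,3,5\}$.
\end{example}

Two letters are \textbf{twins} if they come from cars $r$ and $r+1$ in the same diagonal.

\begin{lemma}\label{lem:twins}
\begin{enumerate}
\item[(a)] Parking functions with the same letters have the same area and diagonal word. If each pair of twins occurs in the same order in both, they also have the same ides.
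\item[(b)] If $x,x'$ are twins and $z$ is a third letter, then no number $z+k$ with $k\in\mathbb Z$ lies weakly between $x$ and $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Area and the diagonal word depend only on the set of dominoes. So does the order of $r$ and $r+1$ in the word, unless they share a diagonal. This gives (a). For (b), $x$ and $x'$ are consecutive multiples of $1/N$, and $z+k$ is a multiple of $1/N$ different from both.
\end{proof}

\subsection{Parking Functions and Hall--Littlewood Operators}

Haglund, Morse, and Zabrocki \cite{HMZ} conjectured, and Carlsson and Mellit \cite{CM} proved, that
$$\nabla C_{c_1}\cdots C_{c_k}1=\sum_{PF}t^{\area(PF)}q^{\dinv(PF)}Q_{\ides(PF)},$$
summed over the parking functions with composition $[c_1,\dots,c_k]$. Here $\nabla$ is the Bergeron--Garsia operator, $Q$ is Gessel's quasisymmetric function, and the $C_a$ are modified Hall--Littlewood operators, which satisfy
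$$C_aC_b+C_{b+1}C_{a-1}=q\,(C_bC_a+C_{a-1}C_{b+1}).$$
These identities motivate Conjecture \ref{conj}, but they say nothing about the diagonal word. Hicks \cite{thesis} reduced the existence of a bijection with properties (i) and (ii) to a functional equation, which Garsia, Hicks, and Xin \cite{GHX} then proved. That route is enumerative and covers every $b$. We recover its conclusion in Corollary \ref{cor:all}.

From \cite{Hicks} we keep Lemma \ref{lem:twins}(a), the reduction to two parts, the two easy maps, and the idea of defining a map by changing the dinv assigned to individual cars. Hicks assigns dinv through the insertion algorithm of Haglund and Loehr \cite{HL}. Our Lemma \ref{lem:code} is that algorithm run in the opposite direction, a direction which Sergel \cite{Sergel} uses for the cars below the main diagonal of a square path. The new step is Lemma \ref{lem:phi}, together with its use in Section 5.

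\subsection{Reduction to Two Parts}

We will only rearrange the letters of the two parts between $c'$ and $c''$, always into a legal string beginning with a root. A root may follow any letter, so the result is again a parking function. A pair of letters that are not both in these two parts keeps its order. We may therefore ignore $c'$ and $c''$.

Fix $a\ge2$ and the letters of the two parts: two roots $u<v$ and a set $X$ of $\ell=a-1$ other letters. Through Section 5, the sets $\A_{i,j}$ consist of strings in these letters, and $W=w_1\cdots w_\ell$ denotes a legal arrangement of $X$. The letters of $X$ that attack $u$ and $v$ form the sets
$$U=\{x\in X:x<u+1\},\qquad V=\{x\in X:x<v+1\}.$$
Since $U\subseteq V\subset[1,2)$, each letter of $V$ attacks every smaller letter of $X$. Also, $v$ attacks $u$. The members of $\A_{a,1}$ and $\A_{1,a}$ are thus as follows.
\begin{equation}\label{eq:list}\tag{$*$}
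\begin{array}{|c|c|c|l|}\hline
\text{set}&\text{string}&\text{condition}&\text{dinv}\\\hline\hline
\A_{a,1}&uWv&w_1\in U&\dinv(W)+|V|\\
&vWu&w_1\in V&\dinv(W)+|U|+1\\\hline
\A_{1,a}&uvW&w_1\in V&\dinv(W)\\
&vuW&w_1\in U&\dinv(W)+1\\\hline
\end{array}
\end{equation}
Call a map on these sets of strings \textbf{good} if it lowers dinv by one and keeps every pair of twins in order. By Lemma \ref{lem:twins}(a), a good map has properties (i) and (ii).

\section{The Two Easy Maps}

Assume $a\ge3$. The case $a=2$ is covered in the remark below.

\subsection{The map $f_1$}

Deleting the roots from a member of $\A_{2,a-1}$ leaves a legal string $W$, because $w_1$ and $w_2$ both lie in $[1,2)$. Hence the left sides below list each member of $\A_{2,a-1}$ once. Define $f_1$ by
\begin{align}
u\,w_1\,v\,w_2\cdots w_\ell&\longmapsto uvW&&(w_1\in U,\ w_2\in V),\label{r1}\\
v\,w_1\,u\,w_2\cdots w_\ell&\longmapsto uvW&&(w_1\in V\setminus U,\ w_2\in U),\label{r2}\\
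v\,w_1\,u\,w_2\cdots w_\ell&\longmapsto vuW&&(w_1\in U,\ w_2\in U).\label{r3}
\end{align}

\begin{lemma}\label{lem:f1}
The map $f_1$ is a good injection into $\A_{1,a}$. Its image consists of the strings $vuW$ with $w_1,w_2\in U$, and the strings $uvW$ with $w_1,w_2\in V$ and at least one of $w_1,w_2$ in $U$.
\end{lemma}

\begin{proof}
Injectivity and the image can be read from the rules. The only change in dinv is the loss of the pair $(w_1,v)$, $(v,u)$, or $(w_1,u)$, respectively. Two letters of one diagonal change order only in \eqref{r2}. There $u<w_1-1<v$, so $u$ and $v$ are not twins by Lemma \ref{lem:twins}(b).
\end{proof}

\begin{remark}
When $a=2$ we need a good bijection $\A_{2,1}\to\A_{1,2}$. Rules \eqref{r1}--\eqref{r3} give one when $w_2\cdots w_\ell$ and the conditions on $w_2$ are omitted.
\end{remark}

\subsection{The map $f_2$}

Let $T\subseteq\A_{a,1}$ consist of the strings in which $w_\ell$ attacks the final root, and let $f_2$ exchange these last two letters.

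\begin{lemma}\label{lem:f2}
The map $f_2$ is a good bijection from $T$ to $\A_{a-1,2}$.
\end{lemma}

\begin{proof}
The exchange gives a legal string, lowers dinv by one, and involves letters of different diagonals. Conversely, a member of $\A_{a-1,2}$ ends in $w_{\ell-1}\,e\,w_\ell$, where $e$ is a root. Since $w_\ell<e+1<w_{\ell-1}+1$, undoing the exchange gives a member of $T$.
\end{proof}

\section{Coordinates for Dinv}

\subsection{The code of a string}

\begin{definition}
For $x\in X$, let $m(x)$ be the number of letters of $X$ that attack $x$, and let $d(x)=d_W(x)$ be the number of these that lie to the left of $x$ in $W$. We call $d_W$ the \textbf{code} of $W$. Its entries sum to $\dinv(W)$.
\end{definition}

\begin{lemma}\label{lem:code}
The map $W\mapsto d_W$ is a bijection from the legal arrangements of $X$ to the integer vectors $d$ with $0\le d(x)\le m(x)$ for all $x$. To recover $W$, insert the letters in decreasing order, placing $x$ immediately before its $(d(x)+1)$st attacker from the left, or at the end if $d(x)=m(x)$.
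\end{lemma}

\begin{proof}
Let $x$ be the smallest letter. Deleting it from a legal string leaves a legal string, since consecutive letters $y\,x\,z$ satisfy $z<x+1<y+1$. Conversely, $x$ may follow any letter, so it can be inserted exactly when the next letter attacks it or there is no next letter. From left to right, these places give $d(x)=0,1,\dots,m(x)$. No other entry changes, because $x$ attacks nothing in $X$. The lemma follows by induction on $|X|$.
\end{proof}

In the rest of this section, $S$ stands for either $U$ or $V$. Its letters are the smallest in $X$, so they are inserted last.

\begin{lemma}\label{lem:read}
\begin{enumerate}
\item[(a)] We have $w_\ell\notin S$ if and only if $d(x)\le m(x)-1$ for all $x\in S$.
\item[(b)] Inserting $x$ leaves a prefix of the current string intact if and only if $d(x)$ is at least the number of attackers of $x$ in that prefix.
\item[(c)] Twins $x<x'$ in $X$ are both in $S$ or both outside it, and $x$ precedes $x'$ if and only if $d(x)\le d(x')$.
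\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions in (a) say that no letter of $S$ is inserted at the end. Part (b) is immediate from the insertion rule.

For (c), Lemma \ref{lem:twins}(b) gives the first claim, and shows that the attackers of $x$ are $x'$ and the attackers of $x'$. If $x$ comes first, every letter counted by $d(x)$ is counted by $d(x')$. If $x'$ comes first, $d(x)$ counts $x'$ and every letter counted by $d(x')$.
\end{proof}

\subsection{Two translations}

Suppose that $w_1\in S$ and $w_\ell\notin S$, and let $y$ be the first letter of $W$ outside $S$. The \textbf{pivot} of $W$ is the smallest letter $p\in S$ that is attacked by $y$ and has $d(p)=0$. Define $\Phi_S(W)$ by adding $1$ to $d(x)$ for every $x\in S$ other than the pivot.

\begin{lemma}\label{lem:phi}
The map $\Phi_S$ is a well defined bijection
$$\{W:w_1\in S,\ w_\ell\notin S\}\longrightarrow\{W:w_1\in S,\ w_2\notin S\}.$$
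It raises dinv by $|S|-1$ and keeps twins in order.
\end{lemma}

\begin{proof}
Both sets are empty if $S=X$. Otherwise fix the code outside $S$. This fixes the string into which $S$ is inserted, and hence its first letter $y$. For $p\in S$ attacked by $y$, put
$$\epsilon_p(x)=\chi(x<p\text{ and }y\text{ attacks }x).$$

We have $w_1\in S$ exactly when some insertion disturbs the prefix $y$. By Lemma \ref{lem:read}(b), this happens exactly when a pivot exists. Note that $m(p)\ge1$, since $y$ attacks $p$. By Lemma \ref{lem:read}(a), the strings in the first set with pivot $p$ are therefore those with
$$d(p)=0,\qquad \epsilon_p(x)\le d(x)\le m(x)-1\quad\text{for }x\in S\setminus\{p\}.$$

A string in the second set begins with $p\,y$ for a unique $p\in S$, and $y$ attacks $p$ by legality. It begins in this way exactly when the letters $x>p$ of $S$ leave the prefix $y$ intact, $p$ is inserted in front of $y$, and the letters $x<p$ leave the prefix $p\,y$ intact. Now $y$ attacks each $x>p$ in $S$, since $p<x<y<p+1$, and $p$ attacks each $x<p$. In both cases the prefix contains $\epsilon_p(x)+1$ attackers of $x$. So the strings beginning with $p\,y$ are those with
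$$d(p)=0,\qquad \epsilon_p(x)+1\le d(x)\le m(x)\quad\text{for }x\in S\setminus\{p\}.$$
For each $p$, the map $\Phi_S$ translates the first box onto the second. It is thus a bijection, and it raises dinv by $|S|-1$.

By Lemma \ref{lem:read}(c), twins $x<x'$ keep their order if neither is $p$. If $x=p$, then $d(x)=0\le d(x')$ in both boxes. If $x'=p$, then $y$ also attacks $x$ by Lemma \ref{lem:twins}(b), so $d(x)\ge1>d(x')$ in both boxes.
\end{proof}

The inverse of $\Phi_S$ subtracts $1$ from $d(x)$ for every $x\in S$ other than the first letter of the string.

The second translation needs no pivot. Call $W$ \textbf{loose} if $d(x)\ge2$ for all $x\in U$, and \textbf{tight} otherwise. Let $\Psi$ add $1$ to $d(x)$ for every $x\in U$.

\begin{lemma}\label{lem:psi}
The map $\Psi$ is a bijection
$$\{W:w_1\in V\setminus U,\ w_\ell\notin U\}\longrightarrow\{W:w_1\in V,\ W\text{ loose}\}.$$
It raises dinv by $|U|$ and keeps twins in order.
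\end{lemma}

\begin{proof}
Since $d(w_1)=0$, we have $w_1\in V\setminus U$ in both sets. So fix a code outside $U$ whose string begins with a letter of $V\setminus U$. That letter attacks all of $U$. By Lemma \ref{lem:read}(a) and (b), the first set is given by $1\le d(x)\le m(x)-1$ for $x\in U$, and the second by $2\le d(x)\le m(x)$. Twins keep their order by Lemma \ref{lem:read}(c).
\end{proof}

\section{The Third Map}

By \eqref{eq:list}, the left sides below list each member of $\A_{a,1}\setminus T$ once. Define $f_3$ by
\begin{align}
vWu&\longmapsto vu\,\Phi_U(W)&&(w_1\in U,\ w_\ell\notin U),\label{r4}\\
uWv&\longmapsto uv\,\Phi_V(W)&&(w_1\in U,\ w_\ell\notin V),\label{r5}\\
vWu&\longmapsto uv\,\Psi(W)&&(w_1\in V\setminus U,\ w_\ell\notin U).\label{r6}
\end{align}

\begin{example}
In Example \ref{ex:first} we have $U=\{1.3\}$ and $V=\{1.3,1.7,1.8\}$, and rule \eqref{r5} applies. Here $y=2.6$ and the pivot is $1.7$.
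$$\begin{array}{|c||c|c|c|c|c|}\hline
x&1.3&1.7&1.8&2.4&2.6\\\hline\hline
\text{code of }W&0&0&1&1&0\\\hline
\text{code of }\Phi_V(W)&1&0&2&1&0\\\hline
\end{array}$$
The image is
$$0.5,\ 0.9,\ 1.7,\ 2.6,\ 2.4,\ 1.3,\ 1.8,\quad\text{or}\quad
\begin{bmatrix}5&1&3&4&6&7&2\\0&0&1&2&2&1&1\end{bmatrix},$$
which has composition $[1,6]$, dinv $4$, and ides $\{1,3,5\}$.
\end{example}

\begin{lemma}\label{lem:f3}
The map $f_3$ is a good bijection from $\A_{a,1}\setminus T$ to $\A_{1,a}\setminus f_1(\A_{2,a-1})$.
\end{lemma}

\begin{proof}
By \eqref{eq:list} and Lemmas \ref{lem:phi} and \ref{lem:psi}, the three rules change dinv by
$$1+(|U|-1)-(|U|+1),\qquad(|V|-1)-|V|,\qquad|U|-(|U|+1),$$
and each of these is $-1$. Twins in $X$ keep their order by the same lemmas. The roots change order only in \eqref{r6}, where $u<w_1-1<v$ shows that they are not twins. So $f_3$ is good.

Each rule is injective, and the rows of the following table partition $\A_{1,a}$. It remains to check that each row is exactly the image of the rules named in it.
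$$\begin{array}{|l|l|c|}\hline
\text{string}&\text{condition}&\text{rules}\\\hline\hline
vuW,\ w_1\in U&w_2\in U&\eqref{r3}\\
&w_2\notin U&\eqref{r4}\\\hline
uvW,\ w_1\in V&W\text{ loose}&\eqref{r6}\\
&W\text{ tight},\ w_2\in V&\eqref{r1},\ \eqref{r2}\\
&W\text{ tight},\ w_2\notin V&\eqref{r5}\\\hline
\end{array}$$
The first three rows are given by Lemmas \ref{lem:f1}, \ref{lem:phi}, and \ref{lem:psi}. For the last two, recall that a letter of $V\setminus U$ attacks all of $U$.

Suppose that $w_1,w_2\in V$. If one of them is in $U$, its code entry is at most $1$, so $W$ is tight. If neither is, both attack all of $U$, so $W$ is loose. With Lemma \ref{lem:f1}, this gives the fourth row.

Finally, let $W$ be any string in the domain of $\Phi_V$. Since $w_1\in V$, we have $w_1\in U$ exactly when $d_W(x)=0$ for some $x\in U$. An entry at a letter of $V$ is $0$ before applying $\Phi_V$ exactly when it is at most $1$ afterward. Hence $w_1\in U$ if and only if $\Phi_V(W)$ is tight. With Lemma \ref{lem:phi}, this gives the fifth row.
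\end{proof}

\section{Final Results and an Application}

We now restore the parts $c'$ and $c''$ and let the set of letters vary.

\begin{theorem}\label{thm:main}
For all $a\ge2$ and all compositions $c',c''$, the maps above define a bijection
$$f:\A_{a,1}\cup\A_{2,a-1}\longrightarrow\A_{1,a}\cup\A_{a-1,2}$$
such that:
\begin{itemize}
\item $f$ lowers dinv by exactly one;
\item $f$ preserves ides, area, and the diagonal word;
\item $f(\A_{2,a-1})\subseteq\A_{1,a}$ and $f^{-1}(\A_{a-1,2})\subseteq\A_{a,1}$.
\end{itemize}
\end{theorem}

\begin{proof}
For $a=2$, use the remark in Section 3. For $a\ge3$, take $f_1$ on $\A_{2,a-1}$, $f_2$ on $T$, and $f_3$ on $\A_{a,1}\setminus T$, and apply Lemmas \ref{lem:f1}, \ref{lem:f2}, and \ref{lem:f3}.
\end{proof}

This completes the proof of Hicks's theorem. We close by showing that, for the existence of a bijection with properties (i) and (ii), the case $b=1$ implies all the others. We compute with noncommuting letters, in the spirit of \cite{Hwang}. Raising an index by taking a commutator is an idea familiar from quantum affine algebras.

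Fix the set $L$ of all $n$ letters of a parking function. Consider the associative $\mathbb Q(q)$-algebra with basis $\{e_I:I\subseteq L\}$ in which $e_Ie_J=0$ if $I$ meets $J$, and otherwise
$$e_Ie_J=q^{\#\{(y,x)\in I\times J\,:\,y\text{ attacks }x\}}\,e_{I\cup J}.$$
Identify the letter $x$ with $e_{\{x\}}$. A string $Z$ with set of letters $I$ then has product $q^{\dinv(Z)}e_I$. Let $A_k$ be the sum of all legal strings of length $k$ whose first letter is their only root. Let $h$ be the sum of the letters that are not roots, and define a derivation $\delta$ by
$$\delta F=(hF-Fh)/(q-1).$$

\begin{lemma}\label{lem:delta}
For $k\ge1$ we have $\delta A_k=A_{k+1}$.
\end{lemma}

\begin{proof}
If $y$ attacks $x$ then $yx=q\,xy$, and two letters commute if neither attacks the other. Hence, with $y$ ranging over non-roots,
$$\delta x=\sum_{x<y<x+1}xy\ -\sum_{x-1<y<x}yx.$$
By the Leibniz rule, $\delta A_k$ is obtained by making one such replacement in a term of $A_k$. Every result without a repeated letter is a term of $A_{k+1}$, so we need only count how often each term $z_0z_1\cdots z_k$ of $A_{k+1}$ arises.

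Suppose that it has $\rho$ rises $z_i<z_{i+1}$, and $\kappa$ indices $j$ with $z_{j+1}>z_{j-1}+1$. These are the indices at which deleting $z_j$ destroys legality, and each of them satisfies $z_{j-1}<z_j<z_{j+1}$. The string arises positively once for each rise whose second letter can be deleted, which is $\rho-\kappa$ times. It arises negatively once for each rise other than $z_0<z_1$ whose first letter can be deleted, which is $\rho-1-\kappa$ times. Its coefficient is therefore $1$.
\end{proof}

\begin{corollary}[Garsia, Hicks, and Xin \cite{GHX}]\label{cor:all}
For all $1\le b<a$ there is a bijection with properties (i) and (ii) of Conjecture \ref{conj}.
\end{corollary}

\begin{proof}
For $a\ge2$ and $b\ge1$, set
$$R_{a,b}=A_aA_b+A_{b+1}A_{a-1}-q\,(A_bA_a+A_{a-1}A_{b+1}).$$
Our bijection, applied to every choice of $u$, $v$, and $X$ in $L$, gives $R_{a,1}=0$. Lemma \ref{lem:delta} gives
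$$\delta R_{a,b}=R_{a+1,b}+R_{a,b+1},$$
so every $R_{a,b}$ vanishes, by induction on $b$. Multiply $R_{a,b}$ on the left and right by the products of the $A_k$ indexed by $c'$ and $c''$, and take the coefficient of $e_L$. We get
\begin{equation}\label{eq:G}
G_{a,b}+G_{b+1,a-1}=q\,(G_{b,a}+G_{a-1,b+1}),
\end{equation}
where $G_{i,j}$ is the sum of $q^{\dinv}$ over the members of $\A_{i,j}$ with letters $L$.

To account for ides we use a known factorization (see \cite{thesis,Sergel}). Divide $L$ into maximal classes of consecutive cars in a common diagonal. By Lemma \ref{lem:twins}(b), permuting the letters of a class among their positions preserves legality, the composition, and the contribution to dinv of pairs not contained in that class. Within a class, dinv counts ordinary inversions. So if $\pi$ prescribes a left-to-right order on each class, and $\inv(\pi)$ is its total number of inversions, then the parking functions that follow $\pi$ contribute
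$$\frac{q^{\inv(\pi)}}{\sum_{\pi'}q^{\inv(\pi')}}\;G_{i,j}$$
to $G_{i,j}$. The fraction does not depend on $i$ or $j$, so \eqref{eq:G} holds for each $\pi$ separately. (If $a=b+1$, the two terms on each side coincide and we divide by $2$.) By Lemma \ref{lem:twins}(a), $L$ and $\pi$ determine the area, ides, and diagonal word. Comparing coefficients of each power of $q$ and matching sets of equal size gives the bijection.
\end{proof}

For $b>1$ this argument proves existence only, and we make no claim about property (iii).

\end{document}
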